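\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\m{{\mathfrak m}}
\def\eg{\smallskip\noindent\textit{Example: }}

\begin{document}
\title[Diagonal ideal]{A short proof of the Lee--Li basis theorem
for the diagonal ideal of $(\C^2)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the ideal of the diagonal locus of $(\C^2)^n$. Lee and Li showed that, in a range of bi-degrees of total degree $\binom n2-k$, minimal staircase forms give minimal generators of $I$, one for each partition of $k$. We give a short proof, which also removes their lower bounds on the two degrees. The only result quoted is Haiman's theorem that $I$ is generated by alternating polynomials.
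\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $z_i=(x_i,y_i)$, $1\le i\le n$, be coordinates on $(\C^2)^n$, let $R=\C[x_1,y_1,\dots,x_n,y_n]$, and let $\m\subset R$ be the ideal of the origin. The polynomials that vanish whenever two of the points $z_i$ coincide form the ideal
$$I=\bigcap_{i<j}(x_i-x_j,\ y_i-y_j).$$
Choosing minimal generators of $I$ amounts to choosing a basis of
$$M=I/\m I=\bigoplus M_{d_1,d_2},$$
where $d_1$ is the degree in the $x_i$ and $d_2$ is the degree in the $y_i$.

By a \emph{form} we mean a nonzero homogeneous element of $\C[x,y]$. A list $F=(f_1,\dots,f_n)$ of forms has a determinant
$$\Delta(F)=\det\big(f_j(z_i)\big)_{1\le i,j\le n}\in I,$$
whose class in $M$ we write as $[F]$. We use one result without proof.

\begin{thm}[{Haiman \cite[Corollary 3.8.3]{H01}}]\label{haiman}
The ideal $I$ is generated by the polynomials that are alternating under permutations of $z_1,\dots,z_n$.
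\end{thm}

Consequently $M$ is spanned by the classes of lists of monomials, and $S_n$ acts on $M$ by the sign character.

Haiman \cite{H04} asked for a combinatorial choice of lists that gives a basis. Lee and Li \cite[Theorem 6]{LL1} found one for certain bi-degrees with $d_1+d_2=\binom n2-k$, where the dimension is the partition number $p(k)$. Their upper bound comes from a long reduction, which treats two kinds of matrix blocks separately and solves a three-term recurrence modulo lower partition types. Their lower bound comes from Haiman's formula for the Hilbert series of $M$ \cite{H02}, together with its expansion over Dyck paths due to Garsia and Haglund \cite{GH}.

Later work reaches more bi-degrees, again through deep results. The sequel \cite{LL2} finds the dimension for all $k\le n-3$, using the Hilbert series and the theorem of \cite{LL1} itself. The underlying count of Dyck paths is recovered in \cite{Haw}. The upper bound also follows from Haiman's operator theorem \cite[Theorem 4.2]{H02}, which rests on vanishing theorems for the Hilbert scheme. Starting from that theorem, Bergeron and Chen \cite{BC} construct bases when $k+d_2<n$.

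Here we derive the theorem of \cite{LL1} from Theorem~\ref{haiman} by elementary operations on determinants.

\subsection{Techniques and main result}
The upper bound uses three relations. Inside a list, commas denote concatenation.

\medskip\noindent\textit{Relation 1 (Lemma~\ref{move}).}
If $F$ has length $h$ and $L$ is a linear form, then $[F,L^h]=\pm[1,LF]$, where $LF$ is $F$ with each entry multiplied by $L$.

\eg $[1,x,y,x^3]=\pm[1,x,x^2,xy]$.

\medskip\noindent\textit{Relation 2 (Proposition~\ref{standard}).}
Certain lists, called standard, are assembled from single monomials and multiples of $(1,x,\dots,x^e,y)$. Up to sign, their classes depend only on the bi-degree and on the partition formed by the numbers $e$.

\eg $[1,x,y,x^3,y^4]=\pm[1,y,x^2,x^3,x^2y]$ fails to make sense as an instance, since the two degrees differ; a valid instance is $[1,x,y^2]=\pm[1,y,xy]$.

\medskip\noindent\textit{Relation 3 (Lemma~\ref{exchange}).}
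In total degree $\binom n2-k$, a factor $y$ can be exchanged against an initial run $1,x,\dots,x^{k+1}$:
$$[1,x,\dots,x^{k+1},H,yq]=\sum_{e=0}^k\,[1,x,\dots,x^e,y,x^{e+2},\dots,x^{k+1},H,x^{e+1}q].$$

\eg $[1,x,x^2,y^2]=[1,y,x^2,xy]+[1,x,y,x^2y]$.

\medskip
Relation 1 makes all but the last $2k$ entries of a list standard. Relation 3 then removes the factors $y$ from those $2k$ entries one at a time, and Relation 2 restores the initial run after each use. For the lower bound we place the $n$ points on a curve $y=x+\rho_1x^2+\rho_2x^3+\cdots$ and read off one coefficient.

\begin{defn}[{\cite[Definition 5]{LL1}}]\label{msf}
A \emph{minimal staircase form} is a list $D$ of $n$ distinct monomials whose $j$-th entry has degree $j-1$ or $j-2$. Cut $D$ into \emph{blocks}, starting a new block at each index $j$ where the degree is $j-1$. The \emph{partition type} of $D$ has one part $e$ for each block of size $e+1\ge2$.
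\end{defn}

In \cite{LL1} the monomial $x^\alpha y^\beta$ is written as the lattice point $(\alpha,\beta)$. Let $p(\delta,k)$ be the number of partitions of $k$ with at most $\delta$ parts.

\begin{thm}[Main Theorem]\label{main}
Let $k\ge1$ and $n\ge8k+5$. Let $d_1,d_2\ge0$ satisfy $d_1+d_2=\binom n2-k$, and put $\delta=\min(d_1,d_2)$. For each partition $\mu$ of $k$ with at most $\delta$ parts there is a minimal staircase form $D_\mu$ of bi-degree $(d_1,d_2)$ and partition type $\mu$. For every choice of the $D_\mu$, the classes $[D_\mu]$ are a basis of $M_{d_1,d_2}$.

In particular, if $d_1,d_2\ge(2k+1)n$, then all partitions of $k$ occur and $\dim M_{d_1,d_2}=p(k)$.
\end{thm}

The last case is \cite[Theorem 6]{LL1}.

\begin{remark}
The dimension $p(\delta,k)$ is known from \cite{LL2}; our contribution is the proof. Several ingredients are adapted from Lee and Li, and all are proved below. Lemma~\ref{stair} is their staircase reduction, Relation 1 is a variant of their Minors Permuting Lemma, and Relation 2 uses the three-point determinant of their Transfactor Lemma \cite{LL1}. The count of indices in Lemma~\ref{move} appears in \cite[\S4]{LLL}.

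Relation 3 is essentially in \cite[\S3.2]{LL2}, where the list is lengthened to supply a fresh run for every factor $y$. We reuse a single run, so $n$ never grows. The map $\varphi$ in Lemma~\ref{indep} is, up to sign, that of \cite[\S3.1]{LL2}. There it is given by a formula and linked to $M$ through the theorem of \cite{LL1}. We define it by restriction to a curve, which shows at once that it descends to $M$. This definition is suggested by the curvilinear chart of the punctual Hilbert scheme (see \cite{H98}).
\end{remark}

Section~2 introduces standard lists and reduces the upper bound to two propositions. Section~3 proves these, then the lower bound and the main theorem.

\section{Standard lists and the asymptotic upper bound}

Fix $k\ge1$. The degree and bi-degree of a list are the sums of those of its entries. For a list of length $N$, the class is taken in $I_N/\m_NI_N$, where the subscript is the number of points.

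We may allow the entries of a list to lie in $R[x,y]$. The determinant still lies in $I$, since rows $i$ and $j$ agree when $z_i=z_j$. It is $R$-linear in each column, so \emph{its class depends only on the coefficients of the entries modulo $\m$}. In particular, if $f=L_1\cdots L_s$ is a factorization of a form into linear forms and $h\le s$, we may replace $f$ by
$$f^{(h)}=\big(L_1-L_1(z_1)\big)\cdots\big(L_h-L_h(z_h)\big)\,L_{h+1}\cdots L_s,$$
which vanishes at $z_1,\dots,z_h$. (Taking $h=s$ in every entry gives the staircase matrices of \cite{LL1}, so these represent the same classes as the lists.)

\begin{lem}\label{stair}
\textup{(a)} If a list $F$ has degrees $s_1\le\dots\le s_n$ and $[F]\ne0$, then $s_j\le j-1$ for all $j$. Hence any $r$ of its entries have total degree at most $(n-1)+\dots+(n-r)$.

\textup{(b)} Let $F,F'$ be lists of length $h$ with $[F]=\pm[F']$, and let $G$ be a list of $n-h$ forms of degree at least $h$. Then $[F,G]=\pm[F',G]$.
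\end{lem}

\begin{proof}
(a) If $s_j\ge j$, replace $f_i$ by $f_i^{(j)}$ for all $i\ge j$. The first $j$ rows then vanish outside the first $j-1$ columns, so the determinant is zero.

(b) Replace each entry $g$ of $G$ by $g^{(h)}$. The two determinants become $\Delta(F)\Gamma$ and $\Delta(F')\Gamma$, where $\Gamma=\det\big(g^{(h)}(z_i)\big)_{i>h,\,g\in G}$. If $z_i=z_j$ with $i<j$ and $j>h$, this last matrix has a zero row or two equal rows. Hence $I_h\Gamma\subset I_n$, and so $\m_hI_h\Gamma\subset\m_nI_n$.
\end{proof}

\begin{defn}
For $e\ge1$ let $B_e=(1,x,\dots,x^e,y)$. A \emph{standard list} is a concatenation of \emph{pieces} of the shape $(c)$ or $cB_e$, where in each piece $c$ is a monomial whose degree is the number of entries before that piece. Its \emph{type} is the partition with one part $e$ for each piece $cB_e$.
\end{defn}

Write $|\nu|$ for the size of a partition $\nu$ and $\ell(\nu)$ for its number of parts. A standard list of length $N$ and type $\nu$ has degree $\binom N2-|\nu|$ and $y$-degree at least $\ell(\nu)$. Sorted by degree, it is a minimal staircase form of partition type $\nu$: a piece $cB_e$ gives one block of size $1$ and one of size $e+1$.

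The next two propositions are proved in \S3.

\begin{prop}\label{standard}
Let $N\ge4k+3$, let $\nu$ be a partition with $|\nu|\le k$, and let $a+b=\binom N2-|\nu|$.

\textup{(a)} All standard lists of length $N$, type $\nu$ and bi-degree $(a,b)$ have the same class up to sign.

\textup{(b)} If $a\ge(k+1)^2$ and $b\ge\ell(\nu)$, there is such a list whose first $k+2$ pieces are $(1),(x),\dots,(x^{k+1})$.
\end{prop}

\begin{prop}\label{span}
Let $n\ge8k+5$, $d_1+d_2=\binom n2-k$ and $d_1\ge d_2\ge0$. Then $M_{d_1,d_2}$ is spanned by the classes of the standard lists of bi-degree $(d_1,d_2)$.
\end{prop}

\begin{cor}\label{upper}
Under the hypotheses of Proposition~\ref{span}, we have $\dim M_{d_1,d_2}\le p(d_2,k)$.
\end{cor}

\begin{proof}
The type of a standard list of bi-degree $(d_1,d_2)$ is a partition of $k$ with at most $d_2$ parts. By Proposition~\ref{standard}(a), each type contributes one class up to sign.
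\end{proof}

\section{Proof of the main theorem}

We begin with Relations 1 and 3.

\begin{lem}\label{move}
Let $m=n-2k\ge1$ and $d_1+d_2=\binom n2-k$. Then $M_{d_1,d_2}$ is spanned by classes $[F,G]$, where $F$ is a list of monomials of degrees $0,1,\dots,m-1$, $G$ is a list of $2k$ monomials of degree at least $m$, and $(F,G)$ has bi-degree $(d_1,d_2)$.
\end{lem}

\begin{proof}
Let $E$ be a list of length $h$ and $L$ a linear form. In $(E,L^h)$ replace $L^h$ by $\prod_{v\le h}(L-L(z_v))$. In $(LE,1)$ replace $L$ by $L-L(z_{h+1})$. Both determinants become $\pm\Delta(E)\prod_{v\le h}\big(L(z_{h+1})-L(z_v)\big)$, so
\begin{equation}\label{rel1}
[E,L^h]=\pm[1,LE].
\end{equation}

Now consider a list of forms $(f_1,\dots,f_n)$ with nonzero class, of total degree $\binom n2-k$, and with degrees $s_1\le\dots\le s_n$. Put $s_{n+1}=n$. By Lemma~\ref{stair}(a), $s_1=0$ and at most $k$ indices $j$ have $s_j\ne j-1$. Let $r<n$ be the largest number such that $s_j=j-1$ for all $j\le r$.

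Suppose $r\le m$. There are at least $2k+1$ indices $i$ with $r\le i\le n$, so one of them has both $s_i=i-1$ and $s_{i+1}=i$. The choice of $r$ forces $i>r$. Write $f_i$ as a linear combination of powers $L^{i-1}$ of linear forms. By \eqref{rel1} and Lemma~\ref{stair}(b), our class is a linear combination of classes
$$[1,Lf_1,\dots,Lf_{i-1},f_{i+1},\dots,f_n].$$
These lists are sorted by degree and have a larger value of $r$.

Repeating this step, we reach lists with $r>m$. Expand their entries into monomials and keep the terms of bi-degree $(d_1,d_2)$.
\end{proof}

\begin{lem}\label{exchange}
Let $q$ and the entries of $H$ be forms of positive degree. If the list $(1,x,\dots,x^{k+1},H,yq)$ has length $n$ and degree $\binom n2-k$, then
$$[1,x,\dots,x^{k+1},H,yq]=\sum_{e=0}^k\,[1,x,\dots,x^e,y,x^{e+2},\dots,x^{k+1},H,x^{e+1}q].$$
\end{lem}

\begin{proof}
Expanding the determinants over permutations gives, for any list,
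$$\Big(\sum_i q(z_i)\Big)\Delta(f_1,\dots,f_n)=\sum_j\Delta(f_1,\dots,qf_j,\dots,f_n).$$
The left side lies in $\m I$, so the classes on the right add up to zero. Apply this to $(1,x,\dots,x^{k+1},H,y)$.

The term in which $q$ multiplies $1$ has no constant entry, so it vanishes by Lemma~\ref{stair}(a). A term in which $q$ multiplies an entry of $H$ still contains the $k+3$ entries $1,x,\dots,x^{k+1},y$, of total degree $\binom{k+3}2-k-1$. Its other entries therefore have total degree $\binom n2-\binom{k+3}2+1$. This is one more than Lemma~\ref{stair}(a) allows, so the term vanishes too. In each term where $q$ multiplies $x^{e+1}$, interchange $x^{e+1}q$ and $y$. What remains is the stated identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{standard}]
The pieces $cB_e$ occupy $|\nu|+2\ell(\nu)\le3k$ positions, so there are at least $k+3$ pieces $(c)$.

(a) The pieces divide $\{1,\dots,N\}$ into sets $T$. Call $\{u,v\}$ a \emph{cross pair} if $u$ and $v$ lie in different sets. In each piece replace $c$ by $c^{(\deg c)}$. The matrix becomes block triangular, with determinant
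\begin{equation}\label{product}
\pm\prod_T\Delta_T\prod_{\text{cross pairs}}a_{uv},
\qquad a_{uv}\in\{x_u-x_v,\ y_u-y_v\}.
\end{equation}
Here $\Delta_T=1$ for a piece $(c)$, while for a piece $cB_e$ it is the determinant of $B_e$ at the points indexed by $T$. Exactly $b-\ell(\nu)$ cross pairs carry the letter $y$. Every product \eqref{product} lies in $I_N$, however the letters are assigned. Permuting the points changes its class only by a sign, so in comparing two lists we may assume that the sets $T$ are the same. It remains to show that the letters can be permuted freely among the cross pairs.

Let $u,v,w$ lie in three different sets. The polynomial
$$\omega=(x_u-x_v)(y_u-y_w)-(y_u-y_v)(x_u-x_w)$$
vanishes when any two of $z_u,z_v,z_w$ coincide. Hence \eqref{product} stays in $I_N$ if $a_{uv}a_{uw}a_{vw}$ is replaced by $\omega$. Swapping different letters on $\{u,v\}$ and $\{u,w\}$ changes \eqref{product} by $\pm a_{vw}$ times this element of $I_N$, and so preserves the class.

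These swaps connect any two cross pairs $\{u,v\},\{u,v'\}$ with a common point: directly if $v,v'$ lie in different sets, and otherwise through $\{u,w\}$ with $w$ in a third set. Two disjoint cross pairs both meet a third one. So the swaps connect all cross pairs, and therefore generate all permutations of them.

(b) Put the prescribed $k+2$ pieces first and the pieces $cB_e$ next. At least one piece $(c)$ follows them. The monomials $c$ after the first $k+2$ pieces are ours to choose. If they are all powers of $x$, the $y$-degree is $\ell(\nu)\le b$. If they are all powers of $y$, the $x$-degree is
$$\binom{k+2}2+\sum_i\binom{\nu_i+1}2\le\binom{k+2}2+\binom{k+1}2=(k+1)^2\le a,$$
so the $y$-degree is at least $b$. Starting from the first choice, turn factors $x$ into $y$ one at a time in all these monomials but the last. Each step raises the $y$-degree by at most $k+2$. The last monomial has degree $N-1\ge k+1$ and can add any amount from $0$ to $N-1$. So every $y$-degree between the two extremes occurs, including $b$.
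\end{proof}

\begin{proof}[Proof of Proposition~\ref{span}]
Put $m=n-2k\ge4k+3$. From $d_1\ge d_2$ and $n-1\ge8k+4$ we get
\begin{equation}\label{d1}
d_1\ge(2k+1)n-k.
\end{equation}
Let $F$ be a standard list of length $m$, and $G$ a list of $2k$ monomials of degree at least $m$, such that $(F,G)$ has bi-degree $(d_1,d_2)$. By Lemma~\ref{move}, it suffices to write $[F,G]$ as a linear combination of classes of standard lists of that bi-degree. We use induction on the $y$-degree of $G$, and may assume $[F,G]\ne0$.

If this degree is zero, $G$ consists of $2k$ distinct powers of $x$, with exponents at most $n-1$ by Lemma~\ref{stair}(a). After reordering, $G=(x^m,\dots,x^{n-1})$, and $(F,G)$ is standard.

Otherwise we may assume $G=(G',yq)$, where $\deg q\ge m-1>0$. By Lemma~\ref{stair}(a),
$$\deg G\le\binom n2-\binom m2=2kn-k(2k+1).$$
Thus the type $\nu$ of $F$ has $|\nu|\le k$, and by \eqref{d1} the $x$-degree of $F$ is at least $n+2k^2\ge(k+1)^2$. By Proposition~\ref{standard} and Lemma~\ref{stair}(b), we may assume that $F$ begins with the pieces $(1),(x),\dots,(x^{k+1})$. Lemma~\ref{exchange} now gives
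$$[F,G]=\sum_{e=0}^k\,[F_e,G',x^{e+1}q],$$
where $F_e$ is $F$ with $x^{e+1}$ replaced by $y$. Each $F_e$ is standard: $F_0$ begins with the pieces $(1),(y)$, and for $e\ge1$ the first piece of $F_e$ is $B_e$. The total bi-degree is unchanged. The list $(G',x^{e+1}q)$ has entries of degree at least $m$ and smaller $y$-degree than $G$, so the induction hypothesis applies to every term.
\end{proof}

The lower bound needs no restriction on $n$.

\begin{lem}\label{indep}
Minimal staircase forms whose partition types are distinct partitions of $k$ have linearly independent classes in $M$.
\end{lem}

\begin{proof}
Let $\rho(t)=1+\rho_1t+\dots+\rho_kt^k$ with indeterminate coefficients. For $f\in I$, substitute
$$x_i=t_i,\qquad y_i=t_i\,\rho(t_i),$$
and let $\varphi(f)\in\C[\rho_1,\dots,\rho_k]$ be the coefficient of $t_1^0t_2^1\cdots t_n^{n-1}$ in the result. The result vanishes when $t_i=t_j$, so it is divisible by $\prod_{i<j}(t_i-t_j)$, and all its terms have degree at least $\binom n2$ in the $t_i$. For $f\in\m I$ all its terms therefore have degree greater than $\binom n2$, and $\varphi(f)=0$. Thus $\varphi$ is a linear map on $M$.

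Let $D$ be a minimal staircase form of partition type $\mu$, whose $j$-th entry has degree $s_j$ and $y$-degree $\beta_j$. Then
$$\varphi([D])=\det\big(\text{coefficient of $t^{i-1}$ in $t^{s_j}\rho(t)^{\beta_j}$}\big)_{i,j}.$$
This matrix is block triangular for the blocks of Definition~\ref{msf}. A block of size $1$ contributes $1$. In a block of size $e+1\ge2$, the columns are the coefficients of $t^0,\dots,t^e$ in polynomials of the shape
$$\rho^{\beta},\quad\rho^{\beta'},\quad t\rho^{\gamma_1},\quad\dots,\quad t^{e-1}\rho^{\gamma_{e-1}}.$$
Here $\beta\ne\beta'$, because the first two monomials of the block are distinct and have equal degree. If $\rho_i$ has weight $i$, the determinant of the block is homogeneous of weight $e$. On setting $\rho_1=\dots=\rho_{e-1}=0$, the columns become, modulo $t^{e+1}$,
$$1+\beta\rho_et^e,\quad1+\beta'\rho_et^e,\quad t,\quad\dots,\quad t^{e-1}.$$
So the determinant is $\pm(\beta-\beta')\rho_e$ plus terms with at least two factors $\rho_i$.

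Multiplying over the blocks, $\varphi([D])$ is a nonzero multiple of $\rho_\mu=\rho_{\mu_1}\rho_{\mu_2}\cdots$ plus terms with more than $\ell(\mu)$ factors. Given a nontrivial linear combination of the classes, choose a type $\mu$ occurring in it with the fewest parts. Then $\rho_\mu$ has nonzero coefficient in the image of the combination under $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Interchanging $x$ and $y$ preserves $I$, minimal staircase forms and their partition types, so we may assume $d_1\ge d_2=\delta$. By \eqref{d1}, $d_1\ge(k+1)^2$. For each partition $\mu$ of $k$ with at most $\delta$ parts, Proposition~\ref{standard}(b) with $N=n$ gives a standard list of type $\mu$ and bi-degree $(d_1,d_2)$. Sorting it by degree gives a minimal staircase form, so the $D_\mu$ exist.

For any choice of the $D_\mu$, the $p(\delta,k)$ classes $[D_\mu]$ are linearly independent by Lemma~\ref{indep}. By Corollary~\ref{upper} they are a basis. Finally, if $d_1,d_2\ge(2k+1)n$, then $\delta\ge k$, and every partition of $k$ has at most $\delta$ parts.
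\end{proof}

\end{document}
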